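\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\overline{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}

\title{Sharp growth rates for Kirby-Thompson invariants\\ of knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We raise the known lower bounds for the Kirby-Thompson invariants $\Lcal$ and $\Lcal^*$ of surfaces in $S^4$. An irreducible trisection of a connected surface $F$ with $b\geq3$ bridges has $\Lcal^*\geq 5b+2\chi(F)-12$, and the coefficient $5$ is optimal. Every 2-knot $K$ has $\Lcal(K)\geq 5b(K)-5$ and $\Lcal^*(K)\geq 4b(K)-4$, with equality for all connected sums of spun trefoils. We also confirm a conjecture of Aranda, Pongtanapaisan, and Zhang.
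\end{abstract}

\section{Introduction}

A bridge splitting of a link in $S^3$ gives two sets of pants decompositions of the bridge sphere, one for each tangle. Zupan \cite{Z} used the distance between these sets to measure the complexity of the link. In dimension four, the role of bridge splittings is played by the \textbf{bridge trisections} of Meier and Zupan \cite{MZ}. Following Kirby and Thompson \cite{KT}, Blair, Campisi, Taylor, and Tomova \cite{BCTT} assigned to a bridge trisection $\Tc$ an integer $\Lcal(\Tc)$, measured in the pants complex. Aranda, Pongtanapaisan, and Zhang \cite{APZ} used the dual curve complex to define a second integer $\Lcal^*(\Tc)\leq\Lcal(\Tc)$. Minimizing over the trisections of least bridge number $b(F)$ gives invariants of a surface $F$.

The main theorem of \cite{APZ} says that an irreducible, unstabilized $(b;c,c,c)$-bridge trisection has $\Lcal^*\geq 3(b+c-3)$. It adds $3$ to this bound in several cases, and gives $\Lcal\geq 3(b+1)$ when $c=2$. The authors conjectured that their general bound can be improved whenever the surface is knotted. Aranda, Blackwell, Gulati, Karimi, Kim, Meyer, and Pongtanapaisan \cite{ABG} extended the general bound to other 4-manifolds. For an irreducible $(b;c_1,c_2,c_3)$-bridge trisection in $S^4$, their inequality reads
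\begin{equation}\label{eq:old}
\Lcal^*(\Tc)\geq 3b+C-9=4b+\chi(F)-9,\qquad\text{where } C=c_1+c_2+c_3 .
\end{equation}
To our knowledge, this is the best general bound to date. More recently, Taniguchi computed both invariants for distant sums of standard surfaces \cite{T1} and found upper bounds for surfaces in Yoshikawa's table \cite{T2}. Our main theorem doubles the coefficient of $C$ in \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $\Tc$ be an irreducible $(b;c_1,c_2,c_3)$-bridge trisection, with $b\geq3$, of a surface $F\subset S^4$ with $n$ components. Then
\begin{equation}\label{eq:new}
\Lcal(\Tc)\geq\Lcal^*(\Tc)\geq 3b+2C-9-3n .
\end{equation}
The following bounds hold as well.
\begin{enumerate}[(i)]
\item $\Lcal^*(\Tc)\geq 3b+C-9+\#\{i: c_i\geq2\}$.
\item $\Lcal^*(\Tc)\geq \frac12(7b+C)-9$.
\item If $\Tc$ is unstabilized and at least two $c_i$ exceed $1$, then $\Lcal(\Tc)\geq 3b+2C-6-3n$.
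\end{enumerate}
\end{theorem}

\begin{proof}
See Theorem \ref{thm:L*} for \eqref{eq:new} and (i), Theorem \ref{thm:caps} for (ii), and Theorem \ref{thm:L} for (iii).
\end{proof}

Since $c_i\geq n$, inequality \eqref{eq:new} is never weaker than \eqref{eq:old}. For connected $F$, its right side is $5b+2\chi(F)-12$, or $3(b+2c-4)$ when all $c_i$ equal $c$. Part (i) contains parts (i)--(iii) of \cite[Theorem 1.1]{APZ}. For connected $F$, part (iii) extends their bound $3(b+1)$ to every $c\geq2$.

Applying (i) when $C>3$ and (ii) when $C=3$ settles the conjecture. Recall that knotted surfaces have bridge number at least four \cite{MZ}.

\begin{corollary}
Inequality \eqref{eq:old} is strict for every irreducible bridge trisection with $b\geq4$, and so for every irreducible bridge trisection of a knotted surface.
\end{corollary}

For spheres, we obtain sharp bounds with no irreducibility hypothesis.

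\begin{theorem}\label{thm:knots}
Every 2-knot $K\subset S^4$ satisfies
\[\Lcal(K)\geq 5b(K)-5\qquad\text{and}\qquad \Lcal^*(K)\geq 4b(K)-4 .\]
Both are equalities for the connected sum of $m\geq1$ spun trefoils, which has $b=3m+1$, $\Lcal=15m$, and $\Lcal^*=12m$.
\end{theorem}

The case $m=1$ of these values is due to \cite{APTZ,APZ}. The next result shows that \eqref{eq:new} is attained at every bridge number, and that the coefficient $5$ is optimal in each positive genus.

\begin{theorem}\label{thm:examples}
For all $g\geq1$ and $b\geq 2g+1$, some connected orientable surface $F$ of genus $g$ has an irreducible $b$-bridge trisection with $\Lcal(\Tc)\leq 5b+\chi(F)-12$. In particular, for $g=1$ we have $\Lcal(\Tc)=\Lcal^*(\Tc)=5b-12$.
\end{theorem}

We do not determine the optimal bound for every pair $(b,\chi)$. For $g\geq2$, a gap of at most $|\chi(F)|$ remains between Theorems \ref{thm:main} and \ref{thm:examples}. We also do not know whether the term $3n$ can be replaced by $3$. For disconnected surfaces with $c=2$, the bound $\Lcal\geq3(b+1)$ of \cite{APZ} is still the strongest.

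Section 2 recalls bridge trisections and introduces thin curves. Section 3 describes efficient pairs. Section 4 contains the main argument, which follows two vector spaces over $\mathbb F_2$ along a path of pants decompositions and shows that they cannot grow at the same step. Sections 5 and 6 give the bounds for $\Lcal^*$ and $\Lcal$, with examples at the end of Section 5. Section 7 treats 2-knots.

\section{Bridge trisections in $S^4$}

Surfaces are smooth and closed. A $(b;c_1,c_2,c_3)$-bridge trisection $\Tc$ is determined by three trivial $b$-strand tangles $T_1,T_2,T_3$ whose common boundary is a sphere $\Sigma$ with $2b$ punctures. The links $T_i\cup\T_j$ are unlinks with $c_1$, $c_2$, and $c_3$ components, and every triple of tangles with this property occurs. We call $\Tc$ \textbf{minimal} if $b=b(F)$. We use the following facts from \cite{MZ}.
\begin{enumerate}[(F1)]
\item We have $\chi(F)=C-b$, and $\pi_1(S^4-F)$ is generated by $c_i$ meridians for each $i$.
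\item If $b\leq3$, or if some $c_i$ equals $b$, then $F$ is unknotted.
\item The numbers $b-1$ and $c_i-1$ add under connected sum of trisections.
\item A minimal trisection is unstabilized.
\end{enumerate}
The punctures and strands form a cubic graph $\Gamma$, studied in \cite{MTZ}. Its components correspond to those of $F$.

A \textbf{curve} is an essential simple closed curve in $\Sigma$, up to isotopy. It is \textbf{even} or \textbf{odd} according to the number of punctures on either side. It is \textbf{compressing} (resp. \textbf{cut}) for a tangle if it bounds a disk that misses the tangle (resp. meets it once). Disks of either kind are \textbf{c-disks}. Compressing curves are even and cut curves are odd. A \textbf{reducing curve} for $T_i\cup\T_j$ is compressing for both tangles. The trisection is \textbf{reducible} if some curve bounds a c-disk in all three tangles.

A \textbf{shadow system} for a tangle is the set of $b$ arcs in which a complete family of disjoint bridge disks meets $\Sigma$. A curve that crosses a shadow system $k$ times bounds a disk meeting the tangle $k$ times.

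\subsection{Thin curves}

\begin{definition}
An even curve $x$ is \textbf{thin} for $T$ if some shadow system meets $x$ in at most two points, no two on the same arc. It is \textbf{weakly thin} if some shadow system either misses $x$ or has an arc meeting $x$ exactly once.
\end{definition}

Thin curves are weakly thin.

\begin{lemma}\label{lem:sum}
Let the even curves $x,z,r$ bound a pair of pants, with $r$ compressing for $T$. If $x$ is thin (resp. weakly thin) for $T$, then so is $z$.
\end{lemma}

\begin{proof}
Choose bridge disks whose shadows have the required intersections with $x$, and a compressing disk $D$ for $r$. Make the bridge disks disjoint from $D$ by surgery along innermost circles and outermost arcs in $D$. This replaces subarcs of shadows by arcs parallel to $r$. It creates no intersections with $x$ and preserves their parity on each shadow, so the required property persists.

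Now cut the ball along $D$. In the boundary of the piece containing the pair of pants, $x$ and $z$ are isotopic relative to the punctures. This isotopy carries the shadows to shadows that meet $z$ in the required way. Finally, push them off $D$ by an isotopy supported away from $z$.
\end{proof}

The first part of the next lemma uses an idea from \cite[Section 2]{ABG}.

\begin{lemma}\label{lem:reduce}
Let $r$ be a reducing curve for $T_i\cup\T_j$, and let $T_k$ be the third tangle.
\begin{enumerate}[(i)]
\item If $r$ is thin for $T_k$ and $b\geq3$, then $\Tc$ is reducible.
\item If $r$ is weakly thin for $T_k$, then $\Tc$ is stabilized or $r$ is compressing for all three tangles.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $r$ crosses two shadows of $T_k$, once each. Some side of $r$ has at least four punctures, and it contains an endpoint $p$ of one of these shadows. Push $r$ along that shadow and across $p$. The new curve is essential and crosses the shadow system once, so it is cut for $T_k$. It is a band sum of $r$ with a loop around $p$, so it is also cut for $T_i$ and $T_j$.

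Part (ii) is the stabilization criterion \cite[Lemma 6.2]{MZ} in the form of \cite[Lemma 2.2]{APZ}: if a reducing curve for $T_i\cup\T_j$ meets a shadow of $T_k$ exactly once, then $\Tc$ is stabilized.
\end{proof}

\section{Kirby-Thompson invariants}

Assume $b\geq2$. The vertices of the \textbf{dual curve complex} $C^*(\Sigma)$ are the pants decompositions of $\Sigma$, each with $2b-3$ curves. An edge replaces one curve by another in the same 4-holed sphere. The \textbf{pants complex} $\Pcal(\Sigma)$ keeps only the \textbf{A-moves}, in which the two curves meet twice. We count punctures as odd boundary components. Thus a pair of pants has zero or two odd boundaries.

The \textbf{disk set} $\Pcal_c(T)$ consists of the pants decompositions whose curves all bound c-disks in $T$. For each $P\in\Pcal_c(T)$, some shadow system for $T$ crosses every odd curve of $P$ once and misses every even one \cite[Lemma 4.2]{APZ}. We call it \textbf{adapted} to $P$.

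If $T\cup\T'$ is a $c$-component unlink, the distance between the two disk sets is $b-c$ in both complexes; see \cite[Lemma 5.6]{BCTT} and \cite[Lemma 3.4]{APZ}. A pair $(P,P')$ that realizes this distance is \textbf{efficient}.

\begin{definition}[\cite{BCTT,APZ}]
The invariant $\Lcal^*(\Tc)$ is the minimum of
\[d(P^1_{12},P^1_{13})+d(P^2_{12},P^2_{23})+d(P^3_{13},P^3_{23})\]
over all efficient pairs $(P^i_{ij},P^j_{ij})$ for the links $T_i\cup\T_j$, with distances taken in $C^*(\Sigma)$. Using $\Pcal(\Sigma)$ instead gives $\Lcal(\Tc)$. Both are zero when $b=1$. The invariants of $F$ are the minima over its minimal trisections.
\end{definition}

Let $V$ be the $\mathbb F_2$-vector space of even sets of punctures, modulo complementation. It has dimension $2b-2$ and a nondegenerate pairing $\langle A,B\rangle=|A\cap B|\bmod 2$. An even curve $x$ has a class $[x]\in V$. Disjoint curves are orthogonal, and three even curves bounding a pair of pants have classes that sum to zero. In a 4-holed sphere with odd boundaries, two curves either have the same class or pair to $1$. They pair to $1$ if they differ by an A-move.

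The endpoint pairs of the strands of $T$ span a subspace $V_T=V_T^\perp$ of dimension $b-1$. The even curves of any $P\in\Pcal_c(T)$ span $V_T$. Indeed, in an adapted shadow system, the class of a strand is the sum of the even boundaries of the pants that its shadow visits. If $T\cup\T'$ has $c$ components, then $\dim(V_T\cap V_{T'})=c-1$. Similarly, writing $V_i=V_{T_i}$, we have $\dim(V_1\cap V_2\cap V_3)=n-1$.

The following description refines \cite[Lemma 3.4]{APZ}.

\begin{lemma}\label{lem:efficient}
Let $(P,P')$ be an efficient pair for a $c$-component unlink $T\cup\T'$, and put $W=V_T\cap V_{T'}$.
\begin{enumerate}[(i)]
\item The set $P-P'$ consists of $b-c$ even curves, which form a basis of $V_T/W$. The even curves of $P\cap P'$ span $W$.
\item Each $x\in P-P'$ lies in a component of $\Sigma-(P\cap P')$ that is a 4-holed sphere with odd boundaries. The curve $x'\in P'$ in this component meets $x$ twice. We call $\{x,x'\}$ a \textbf{dual pair}.
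\item Some shadow system for $T'$ has each arc meeting each curve of $P$ at most once, and every even curve of $P$ is thin for $T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The even curves of $P$ span $V_T$, and those in $P'$ have classes in $W$. Since $|P-P'|\leq b-c=\dim V_T/W$, part (i) follows.

Let $Y$ be a component of $\Sigma-(P\cap P')$ with $k\geq4$ boundaries, $o$ of them odd. It contains $k-3$ curves of $P$, all even and independent modulo $W$. Its even boundaries have classes in $W$, so $o>0$. The pants of $P$ group the odd boundaries into $o/2$ pairs. Modulo $W$, the interior curves lie in the span of these pairs, which has dimension at most $o/2-1$. Thus $o-3\leq k-3\leq o/2-1$, which forces $o=k=4$. The cut disks bounded by $\partial Y$ exhibit the 2-bridge link determined by $x$ and $x'$ as a summand of the unlink. As $x\neq x'$, this summand is the unknot, so $|x\cap x'|=2$.

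For (iii), take a shadow system adapted to $P'$. It meets $Y$ in two arcs, one on each side of $x'$. These belong to different shadows, and each can be made to cross $x$ once.
\end{proof}

\section{Combinatorics of paths between efficient pairs}\label{sec:paths}

In this section, \textbf{light} means either thin throughout or weakly thin throughout. We assume:
\begin{enumerate}[(H)]
\item No reducing curve for two of the tangles is light for the third.
\end{enumerate}
By Lemma \ref{lem:reduce}, (H) holds for thin curves if $\Tc$ is irreducible and $b\geq3$. It holds for weakly thin curves if $\Tc$ is unstabilized and either $\Tc$ is irreducible or $F$ is connected.

\medskip
\noindent\textbf{Notation.} Let $(P,P')$ and $(Q,Q')$ be efficient pairs for $T_1\cup\T_2$ and $T_1\cup\T_3$, with $P,Q\in\Pcal_c(T_1)$. These links have $c$ and $c'$ components. Let $R$ and $R'$ be the sets of even curves in $P\cap P'$ and $Q\cap Q'$. They span $W=V_1\cap V_2$ and $W'=V_1\cap V_3$.

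Let $P=M_0,M_1,\dots,M_d=Q$ be a path in $C^*(\Sigma)$. Step $t$ removes a curve $y_t$ and creates a curve $z_t$, inside a 4-holed sphere $Y_t$. A curve is \textbf{fixed} if it belongs to every $M_t$. An odd curve of $P\cap Q$ is cut for all three tangles, so no odd curve is fixed when $\Tc$ is irreducible.

A curve is \textbf{heavy} if it is compressing for $T_1$ and not light for $T_2$. By (H) and Lemma \ref{lem:efficient}(iii),
\begin{equation}\label{eq:ends}
\text{no curve of $P$ is heavy,}\qquad\text{every curve of $R'$ is heavy,}\qquad R\cap Q=\emptyset .
\end{equation}

We need the following standard fact; compare \cite[Lemma 4.7]{APZ}.

\begin{lemma}\label{lem:unique}
A 4-holed sphere $Y\subset\Sigma$ with odd boundaries contains at most one compressing curve for a given tangle.
\end{lemma}

\begin{proof}
Suppose there are two, in minimal position. Remove the circles of intersection between their disks, and surger one disk along an outermost arc of the other. The result is a disk that misses the tangle and whose boundary is parallel to a boundary of $Y$. This is impossible, since that boundary is odd.
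\end{proof}

\begin{proposition}\label{prop:path}
Assume \textup{(H)} and that no odd curve is fixed. Then
\[d\geq b+c+c'-3-n .\]
If $c'\geq2$, then also $d\geq b+c-2$.
\end{proposition}

\begin{proof}
Let $R_t$ be the set of curves of $R$ that belong to all of $M_0,\dots,M_t$. Define
\begin{align*}
N_t&=\operatorname{span}\{[x]: x\in M_t-R_t \text{ is even}\},\\
Z_t&=W+\operatorname{span}\{[x]: x\in M_0\cup\dots\cup M_t\text{ is heavy}\}.
\end{align*}
Each step raises the dimension of each space by at most one. We single out four types of steps.
\begin{enumerate}
\item[(O)] The curve $z_t$ is an odd curve of $Q$, created for the last time.
\item[(N)] $\dim N_t>\dim N_{t-1}$.
\item[(Z)] $\dim Z_t>\dim Z_{t-1}$.
\item[(D)] The curve $z_t\in R'$ is created for the last time, and $[z_t]$ lies in the span of the curves of $R'$ whose last creation came earlier.
\end{enumerate}

\noindent\textbf{Claim 1.} In a step of type (N), the curve $z_t$ is even and one of the following holds:
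\begin{enumerate}
\item[($\alpha$)] $z_t$ bounds a pair of pants together with two even boundaries $x$ and $r$ of $Y_t$, where $r\in R_t$;
\item[($\beta$)] $y_t\in R_{t-1}$, and $Y_t$ has four odd boundaries.
\end{enumerate}

Let $N'$ be spanned by the even curves of $(M_{t-1}\cap M_t)-R_t$. The dimension can rise only if $z_t$ is even, $[z_t]\notin N'$, and $N'=N_{t-1}$. If $Y_t$ has an even boundary, then $z_t$ bounds a pair of pants with two even boundaries of $Y_t$. They cannot both lie outside $R_t$, so ($\alpha$) holds. Otherwise all boundaries are odd and $y_t$ is even. If $y_t\notin R_{t-1}$, then $[y_t]\in N'$, and $N'$ is orthogonal to $[z_t]$. This gives $[z_t]=[y_t]\in N'$, a contradiction.

\medskip
\noindent\textbf{Claim 2.} No step has two types.

Only type (O) creates an odd curve. Suppose a step of type (N) creates a heavy curve. Lemma \ref{lem:unique} excludes ($\beta$). In case ($\alpha$), the curve $r$ is compressing for $T_1$ and $T_2$. So $x$ is compressing for $T_1$, being a band sum of $z_t$ and $r$, and it is heavy by Lemma \ref{lem:sum}. Hence $[z_t]=[x]+[r]\in Z_{t-1}$, and the step is not of type (Z).

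In a step of type (D), the class $[z_t]$ is a sum of classes of curves in $M_{t-1}\cap M_t$ that are heavy and not in $R$. It therefore lies in both $N_{t-1}$ and $Z_{t-1}$. This proves the claim.

\medskip
We now count. Put $\varepsilon=|R'|-(c'-1)$. By Lemma \ref{lem:efficient}(i), $Q$ has
\[(2b-3)-(b-c')-|R'|=b-2-\varepsilon\]
odd curves. None is fixed, so there are $b-2-\varepsilon$ steps of type (O). The remaining counts use \eqref{eq:ends}.
\begin{itemize}
\item Every curve of $R'$ is created at some step, and $R'$ spans a space of dimension $c'-1$. So there are $\varepsilon$ steps of type (D).
\item We have $\dim N_0=b-c$ and $N_d=V_1$. So there are at least $c-1$ steps of type (N).
\item We have $Z_0=W$ and $Z_d\supset W+W'$. So there are at least $\dim W'-\dim(W\cap W')=c'-n$ steps of type (Z).
\end{itemize}
Adding these gives the first inequality.

If $c'\geq2$, then $R'\neq\emptyset$, so there is a first step that creates a heavy curve. It is not of type (O). It is not of type (N) or (D) either, since by the proof of Claim 2 these would require an earlier heavy curve. Those three types account for at least $b+c-3$ steps, so $d\geq b+c-2$.
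\end{proof}

\section{Lower bounds for $\Lcal^*$-invariants}

\begin{theorem}\label{thm:L*}
If $\Tc$ is irreducible and $b\geq3$, then $\Lcal^*(\Tc)$ is at least $3b+2C-9-3n$ and at least $3b+C-9+\#\{i:c_i\geq2\}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:path} to geodesics realizing the three distances. Orient them cyclically, so that each $c_i$ occurs once as $c$ and once as $c'$, and add. For the second bound, note that the first inequality of the proposition gives $d\geq b+c-3$ when $c'=1$, because then $n=1$.
\end{proof}

\subsection*{Trisections with small $C$}

When every $c_i$ is $1$, there are no reducing curves and we need a different count. Let $\Tc$ be irreducible with $b\geq3$, and fix three efficient pairs. Call a curve \textbf{shared} if it belongs to $P^i_{ij}\cap P^i_{ik}$ for some $\{i,j,k\}=\{1,2,3\}$. By irreducibility and \eqref{eq:ends}, such a curve lies in neither $P^j_{ij}$ nor $P^k_{ik}$. It thus belongs to exactly two dual pairs, and it is thin for $T_j$ and $T_k$. A \textbf{cap} is a curve that bounds a twice-punctured disk in $\Sigma$.

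\begin{lemma}\label{lem:cap}
If both curves of a dual pair are shared, then one of them is a cap.
\end{lemma}

\begin{proof}
Let $\{x,x'\}$ be a dual pair for $T_i\cup\T_j$, in the 4-holed sphere $Y$. Both curves are thin for $T_k$, so they bound disks $D$ and $D'$ that each meet $T_k$ at most twice. Choose these disks with as few circles of intersection as possible. If a circle remained, consider all subdisks of $D$ and $D'$ bounded by such circles, and take an innermost one meeting $T_k$ least often. Swapping it into the other disk would remove a circle without adding points of $T_k$. So $D\cap D'$ is a single arc.

Joining a half of $D$ to a half of $D'$ gives four disks, bounded by the four boundaries of $Y$. Two opposite disks together meet $T_k$ at most four times, and each meets it an odd number of times. So one of them meets $T_k$ once. Its boundary must be a puncture, since otherwise it would be a cut curve for all three tangles. Each of the two opposite pairs thus contains a puncture. These two punctures are adjacent, and $x$ or $x'$ encloses them.
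\end{proof}

\begin{theorem}\label{thm:caps}
If $\Tc$ is irreducible and $b\geq3$, then $\Lcal^*(\Tc)\geq\frac12(7b+C)-9$.
\end{theorem}

\begin{proof}
Let $\nu(p)\leq3$ be the number of shared caps around the puncture $p$. Two shared caps around $p$ intersect, so they form a dual pair. They pair to $1$, so $p$ is their only common puncture. Each shared cap has two punctures and lies in two dual pairs. Hence the number of dual pairs containing a shared cap is at most
\[\sum_p\left(\nu(p)-\binom{\nu(p)}2\right)\leq 2b .\]
There are $3b-C$ dual pairs in all. By Lemma \ref{lem:cap}, at least $b-C$ of them contain a curve that is not shared.

Consider the six sets $P^i_{ij}-P^i_{ik}$. Each curve of $P^i_{ij}\cap P^j_{ij}$ appears in two of them, which contributes $2(3b+C-9)$ elements. The dual pairs just found contribute at least $b-C$ more. Each of the three distances is at least the size of either of its two sets. Therefore $2\Lcal^*(\Tc)\geq 2(3b+C-9)+b-C$.
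\end{proof}

\subsection*{Examples attaining the bound}

\begin{example}[$T^2$-spin of the trefoil]
Let $F$ be this torus, which is $10^1_1$ in Yoshikawa's table \cite{Y}. Its group is not cyclic, so $b=C\geq6$ by (F1), and $b(F)=6$ by \cite[Lemma 2.4]{APZ}. We argue as in \cite[Lemma 2.6]{APZ}. By (F2) and (F3), a reducible minimal trisection would split $F$ into a 4-bridge sphere and an unknotted torus. The peripheral subgroup would then be cyclic, whereas it contains the meridian and longitude of the trefoil. So Theorem \ref{thm:L*} gives $\Lcal^*(F)\geq18$. Taniguchi \cite{T2} proved $\Lcal^*(F)\leq18$, and hence $\Lcal^*(F)=18$.
\end{example}

For Theorem \ref{thm:examples}, view $\Sigma$ as the double of a convex $2b$-gon with one puncture on each side. A diagonal doubles to a curve, a triangulation to a pants decomposition, and a flip to an A-move. Sides of the polygon count as odd.

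Given a triangulation $\Delta$, join the midpoints of the two odd edges in each triangle that has them. This produces a crossingless tangle $T(\Delta)$ with $\Delta\in\Pcal_c(T(\Delta))$. Any two crossingless tangles form an unlink. We use two observations.
\begin{enumerate}[(a)]
\item A flip in a quadrilateral with an even edge does not change $T(\Delta)$, because at most one strand passes through the quadrilateral.
\item Suppose $\Delta$ and $\Delta'$ differ by flips in $h$ non-overlapping quadrilaterals with odd edges. Then the pairing between $V_{T(\Delta)}$ and $V_{T(\Delta')}$ has rank $h$. So the unlink has $b-h$ components, and $(\Delta,\Delta')$ is efficient.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Put $l=g-1$, $m=b-2g-1$, and $N=1+2m+4l$. Label the vertices of the polygon $u_0,\dots,u_4,v_N,\dots,v_1$ in cyclic order.

\textbf{The triangulations.} For the pairs of tangles $12$, $13$, and $23$, let the \emph{apex} $o$ be $u_4$, $u_0$, and $u_2$, respectively. Draw $ov_1$ and $ov_N$. Use further diagonals from $o$ to divide the polygon $(o,v_1,\dots,v_N)$ into $l$ large blocks $(o,w_0,\dots,w_4)$ followed by $m$ small blocks $(o,w_0,w_1,w_2)$. Here the $w$'s are consecutive $v$'s. Each block has a type $i\in\{1,2,3\}$, to be chosen later, and we let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The following table lists the remaining diagonals.
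\[
\begin{array}{l|ccc|ccc}
\text{block of type } i& T_i&T_j&T_k& ij& ik& jk\\ \hline
\text{small}& w_0w_2& ow_1& ow_1& -&-&-\\
\text{large}& w_0w_4,\ w_1w_3& ow_1,\ w_2w_4& w_0w_2,\ ow_3& w_1w_4& w_0w_3& ow_2\\ \hline\hline
& T_1&T_2&T_3&12&13&23\\ \hline
\text{outside the blocks}& u_0u_4,\ u_1u_3& v_1u_1,\ u_2u_4& u_0u_2,\ u_3v_N& u_1u_4& u_0u_3& -
\end{array}
\]
The triangulation $P^a_{aa'}$ uses the apex of the pair $aa'$, the even diagonals listed under $T_a$, and the odd diagonals listed under $aa'$.

\textbf{The paths.} We join the two triangulations of each tangle by flips as in (a). Start from the pair $12$ for $T_1$ and $T_2$, and from the pair $13$ for $T_3$. First flip $u_1u_4$ to $u_0u_3$ for $T_1$, flip $u_1u_4$ to $v_1u_2$ for $T_2$, and flip $u_0u_3$ to $u_2v_N$ for $T_3$.

In each case, the old and new apex now span an even edge of a triangle with third vertex $v_1$ or $v_N$. Flip this triangle across the blocks. This moves the apex, at a cost of one flip for each triangle of a block that contains $o$. Each large block needs one more flip to change its odd diagonal. We order the flips so that the apex moves while this diagonal does not end at $o$. A block of type $i$ then has one triangle at $o$ for $T_i$, and two for each of $T_j$ and $T_k$. The total number of flips is
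\[3+5m+8l .\]

By (a), the two triangulations listed for each $T_a$ do define the same tangle. By (b), the three pairs are efficient, and $T_i\cup\T_j$ has $1+m_k$ components, where $m_k$ counts the small blocks of type $k$. We obtain a bridge trisection with $C=3+m$, with $\chi(F)=-2l$, and with $\Lcal\leq3+5m+8l=5b+\chi(F)-12$. Every strand joins two sides whose positions have opposite parity, so $F$ is orientable.

\textbf{Irreducibility.} It is enough to arrange the following property, which also shows that $F$ is connected.
\begin{enumerate}
\item[($*$)] Every edge cut of $\Gamma$ with at most three edges has a side with at most one vertex.
\end{enumerate}
Suppose first that $l=0$. Let the $a$-th small block have type $t_a$ and sides $p_a=w_0w_1$ and $q_a=w_1w_2$. Extend this notation to all indices modulo $m+3$ by setting
\[(p_{-2},q_{-2})=(u_4v_N,u_3u_4),\quad (p_{-1},q_{-1})=(u_2u_3,u_1u_2),\quad (p_0,q_0)=(u_0u_1,u_0v_1),\]
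and $(t_{-2},t_{-1},t_0)=(3,1,2)$. From the table, $T_i$ joins $q_a$ to $p_a$ if $t_a=i$. Otherwise it joins $q_a$ to $p_{a'}$, where $a'$ is the next index with $t_{a'}\neq i$.

Choose the types so that cyclically consecutive ones differ. Then $q_a$ is adjacent to $p_a$, $p_{a+1}$, and $p_{a+2}$. So $\Gamma$ is a circular ladder with $m+3$ rungs $q_ap_{a+1}$. It is a prism if $m+3$ is even and a M\"obius ladder if $m+3$ is odd. These graphs are well known to satisfy ($*$).

Next, ($*$) is preserved by the classical operation of subdividing two disjoint edges and joining the two new vertices. Indeed, a cut with at most three edges restricts to such a cut of the old graph, so one side has at most one old vertex. That side spans a forest, and a forest with at least two vertices has at least four outgoing edges.

Now give every large block the type different from $2$ and $t_1$. The first large block subdivides each of the disjoint edges $q_{-1}p_1$ and $q_0p_2$ twice, and joins the new vertices across in pairs. This is two applications of the operation above. It leaves two disjoint edges on which the next large block acts in the same way. So ($*$) holds for all $l$.

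For $g=1$, the upper bound agrees with \eqref{eq:new}.
\end{proof}

Taking the types $3,1,2,3,1,2,\dots$ with $l=0$ gives an irreducible $(3c;c,c,c)$-bridge trisection with $\Lcal=\Lcal^*=3(b+2c-4)$ for every $c\geq1$. The examples with $m>0$ are stabilized, so they do not conflict with Theorem \ref{thm:main}(iii).

\begin{question}
Does every irreducible bridge trisection of a connected surface with $\chi(F)<0$ satisfy $\Lcal^*\geq5b+\chi(F)-12$?
\end{question}

\section{Lower bounds for $\Lcal$-invariants}

We return to the notation of Section \ref{sec:paths}. From here on, light means weakly thin.

\begin{proposition}\label{prop:pants}
Assume \textup{(H)}, that no odd curve is fixed, and that every step is an A-move. If $c'\geq2$, then $d\geq b+c+c'-2-n$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{prop:path}, we have $d=b+c+c'-3-n$, and every step has one of the types (O), (N), (Z), (D). In particular, an odd curve that is created is never removed. So every odd curve that is removed belongs to $P$ and is cut for $T_2$.

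Let $\tau$ be the first step that creates a heavy curve. It has type (Z), so $[z_\tau]\notin W$. All earlier steps have type (O) or (N). We will reach a contradiction by showing that $[z_\tau]\in W$.

For a curve or puncture $x$, let $\delta x$ be the set of strands of $T_1$ and $T_2$ whose endpoints $x$ separates. The three sets attached to a pair of pants sum to zero modulo $2$. Two even curves have the same set exactly when their classes are congruent modulo $W$. Call an even curve \textbf{null} if its class lies in $W$.

A \textbf{switch} is a step $r\mapsto\hat r$ before $\tau$ of the form ($\beta$). It has $\langle r,\hat r\rangle=1$, so $[\hat r]$ lies in neither $V_1$ nor $V_2$. If $r_1\mapsto\hat r_1$ precedes $r_2\mapsto\hat r_2$, then $r_2$ is disjoint from $\hat r_1$. Hence $\hat r_1$ and $\hat r_2$ are not congruent modulo $W$. The following hold for $t<\tau$, by induction on $t$.
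\begin{enumerate}[(a)]
\item Every even curve $x\in M_t$ is null, or is congruent modulo $W$ to a curve of $P-P'$ or to some $\hat r$. If $x$ is not null, then $\delta x$ contains at least two strands of $T_2$.
\item The even curves of $M_t-R_t$ are linearly independent. So every pair of pants of $M_t$ with three even boundaries has a null boundary.
\end{enumerate}
Sort the steps $t\leq\tau$ into three cases.
\begin{enumerate}[(A)]
\item $Y_t$ has a null boundary.
\item $Y_t$ has no null boundary, and $y_t$ is odd or null.
\item $Y_t$ has no null boundary, and $y_t$ is even and not null.
\end{enumerate}
In case (C), all boundaries of $Y_t$ are odd by (b). Such a step creates an even curve and is not of type (N), so $t=\tau$.

\medskip
\noindent\textbf{Claim 1.} If steps $1,\dots,t$ are in cases (A) and (B), then some shadow system $s$ for $T_2$ has each arc meeting each curve of $M_t$ at most once.

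For $t=0$, this is Lemma \ref{lem:efficient}(iii). Suppose $s$ works for $M_{t-1}$. It misses all null curves of $M_{t-1}$, so these are compressing for $T_2$. Each shadow passes through $Y_t$ at most once, between distinct boundaries.

In case (A), fill the null boundary with its compressing disk. Then $Y_t$ becomes a pair of pants in which $z_t$ is parallel to a boundary. As in Lemma \ref{lem:sum}, we can move the shadows inside it so that each meets $z_t$ at most once.

In case (B), $y_t$ bounds a c-disk for $T_2$ and meets $s$ at most once. So the Dehn twist about $y_t$ preserves $T_2$. Give $y_t$ slope $\infty$ and $z_t$ slope $0$ in $Y_t$. The arcs that miss $y_t$ can be made to meet $z_t$ once. An arc that crosses $y_t$ has an integer slope $k$ and meets $z_t$ in $|k|$ points. A twist changes $k$ by $2$, so we can arrange $|k|\leq1$. This proves Claim 1.

\medskip
Write $y=y_\tau$ and $z=z_\tau$. Since $z$ is not weakly thin, Claim 1 shows that step $\tau$ is in case (C). As $[z]\in V_1$ and $\langle y,z\rangle=1$, we have $[y]\notin V_1$.

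Call a pair of pants $(x,O,O')$, with $x$ even and $O,O'$ odd, \textbf{tight} if $\delta O\cap\delta O'$ contains no strand of $T_2$. Both pants of $Y_\tau-y$ are tight. Otherwise, in the system given by Claim 1 for $M_{\tau-1}$, the shadow of such a strand would pass through $Y_\tau$ without meeting $y$. It would cross $z$ exactly once.

\medskip
\noindent\textbf{Claim 2.} Let $t<\tau$, and let $(x,O,O')$ be a tight pair of pants of $M_t$ with $[x]\notin V_1$. Let $r\mapsto\hat r$ be the switch with $\delta x=\delta\hat r$. Then $\delta x\cap\delta O$ and $\delta x\cap\delta O'$ consist of the strands of $\delta x$ that end on one side of $r$ and on the other side, respectively.

The statement depends only on the sets $\delta x,\delta O,\delta O'$, and it is vacuous for $t=0$. We check the two pants created by step $t$.

In case (A), one of them has a null boundary, so the statement is vacuous for it. The other has the same three sets as one of the pants it replaces.

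In case (B) with $y_t$ odd, let the old pants be $(y_t,O_1,x_1)$ and $(y_t,O_2,x_2)$, where $x_1$ and $x_2$ are even and not null. Neither ($\alpha$) nor ($\beta$) holds, so $z_t$ is odd. The new pants are $(x_1,z_t,O_2)$ and $(x_2,z_t,O_1)$. The set $\delta x_2$ has at least two strands of $T_2$, while $\delta y_t$ has only one. So some strand of $T_2$ joins the disks cut off by $x_2$ and $O_2$. It lies in $\delta z_t\cap\delta O_2$, so the first new pair of pants is not tight. By symmetry, neither is the second.

In case (B) with $y_t$ null, let the old pants be $(y_t,A,A')$ and $(y_t,B,B')$, and let the new ones be $(z_t,A,B)$ and $(z_t,A',B')$. Then $\delta A=\delta A'$ and $\delta B=\delta B'$ are disjoint, and their union is $\delta z_t$. If $A$ and $B$ are both even, there is nothing to check. If exactly one is odd, say $B$, then the strands of $T_2$ in $\delta B$ show that neither new pair of pants is tight. If both are odd, the step is a switch and the statement is immediate. This proves Claim 2.

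\medskip
Apply Claim 2 to the two pants $(y,O_1,O_1')$ and $(y,O_2,O_2')$ of $Y_\tau-y$. After relabeling, every strand of $\delta y$ joins the disks cut off by $O_1$ and $O_2$, or those cut off by $O_1'$ and $O_2'$. One of these strands belongs to $T_1$, and $z$ does not separate its endpoints. So $z$ separates $O_1,O_2$ from $O_1',O_2'$. By tightness, every strand of $T_2$ that joins two of the four disks belongs to $\delta y$. Hence $z$ separates no strand of $T_2$, and $[z]\in W$. This is the desired contradiction.
\end{proof}

\begin{theorem}\label{thm:L}
If $\Tc$ is irreducible and unstabilized, $b\geq3$, and at least two $c_i$ exceed $1$, then $\Lcal(\Tc)\geq3b+2C-6-3n$.
\end{theorem}

\begin{proof}
Each of the three geodesics can be oriented so that $c'\geq2$. The bound in Proposition \ref{prop:pants} is symmetric in $c$ and $c'$. Add the three inequalities.
\end{proof}

\section{Results for 2-knots}

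\begin{proof}[Proof of Theorem \ref{thm:knots}]
The unknot has $b=1$, so assume $K$ is knotted. Let $\Tc$ be a minimal trisection, so that $C=b+2$. Consider a path from $P$ to $Q$ as in Section \ref{sec:paths}.

The fixed odd curves are cut for all three tangles. They split $\Tc$ into a connected sum of $k\geq1$ trisections of 2-knots, with parameters $b_j\geq2$, $c_j$, and $c'_j$. Each summand is minimal, since otherwise (F3) would give a smaller trisection of $K$. So each summand is knotted and satisfies (H). By (F2), we have $b_j\geq4$, and therefore
\[k\leq (b-1)/3 .\]
Moreover, $c_j$ and $c_j'$ are not both $1$. If they were, the third parameter would equal $b_j$ by (F1), contrary to (F2).

The efficient pairs restrict to efficient pairs for the summands. Indeed, by Lemma \ref{lem:efficient}(ii), the restrictions of $P$ and $P'$ are joined by paths of A-moves whose lengths add up to $b-c=\sum(b_j-c_j)$. The same holds for $Q$ and $Q'$. The given path restricts to paths with no fixed odd curve, whose lengths add up to $d$.

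In $C^*(\Sigma)$, Proposition \ref{prop:path} and (F3) give
\[d\geq\sum_j(b_j+c_j+c_j'-4)=b+c+c'-3-k .\]
Adding over the three paths, we obtain
\[\Lcal^*(\Tc)\geq3b+2C-9-(b-1)=4b-4 .\]
In $\Pcal(\Sigma)$, Proposition \ref{prop:pants} gains one step in each summand. So $d\geq b+c+c'-3$, and
\[\Lcal(\Tc)\geq 3b+2C-9=5b-5 .\]

Finally, let $K$ be the connected sum of $m$ spun trefoils. Its space of Fox 3-colorings has dimension $m+1$. By (F1), every trisection of $K$ has $c_i\geq m+1$, and so $b\geq3m+1$. The spun trefoil has 4-bridge trisections with $\Lcal=15$ \cite[Theorem 1.1]{APTZ} and with $\Lcal^*=12$ \cite[Example 5.9]{APZ}. A connected sum of $m$ copies has bridge number $3m+1$, so it is minimal. The efficient pairs of the summands, together with the summing curves, form efficient pairs for the sum, and the paths can be run one after another. Thus $\Lcal(K)\leq15m$ and $\Lcal^*(K)\leq12m$, which match the lower bounds.
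\end{proof}

\end{document}
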